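# Complete synchronization in an arbitrary network of reactively coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ van der Pol oscillators with weak reactive coupling $\varepsilon$ on an arbitrary connected graph, in the slow-amplitude limit. We prove that the set of detunings giving stable complete synchronization has volume at most of order $\varepsilon^{2\lfloor N/2\rfloor}$. This order is attained by chains and rings, and by no other network. For a star the order is $\varepsilon^{3N-7}$. The exponents of all four-oscillator networks are found, and one of them is fractional. For a chain of three oscillators the limiting region is obtained in closed form.

## I. Introduction

Mutual locking of self-sustained oscillators occurs in electronic circuits, laser arrays, mechanical resonators and living systems [1]. A basic characteristic of such a system is its region of complete synchronization, the set of frequency detunings at which all elements can oscillate stably with one frequency. For *dissipative coupling* the first-order phase model is the Kuramoto model, and this region dilates in proportion to the coupling constant $\varepsilon$. For $N$ oscillators on any connected graph its volume is therefore of order $\varepsilon^{N-1}$. The graph affects only the prefactor, which has been estimated in Refs. [2,3]. Stability with a phase lag below $\pi/2$ is studied in Ref. [4].

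*Reactive coupling* arises, for example, between trapped ions [5] and nanomechanical resonators [6]. Here the first-order phase equations conserve phase volume and have no attractors. On a chain they are Hamiltonian [7]. On general conservative networks the Lyapunov exponents have been found numerically not to come in pairs [8]; for global coupling see also Ref. [9]. Stable locking thus requires the terms of second order. Such terms can now be derived for general networks [10–12].

Much less is known about the region of synchronization that these terms produce. Two oscillators have a tongue of width of order $\varepsilon^2$, in which the in-phase and counter-phase modes coexist [13–15]. Kuznetsov, Turukina, Chernyshov and Sedova [16] derived the second-order phase model for a chain of three. They found numerically four overlapping islands of complete synchronization, bounded by saddle-node and Andronov–Hopf curves. Second-order models have also been applied to globally coupled ensembles and their clusters [10,15]. To our knowledge, the size of the region for a general network has not been determined.

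In the present paper we treat every connected network with any number of oscillators. We show that the volume of the region has a power-law asymptotics, possibly with a logarithmic factor. Unlike in the dissipative case, the exponent depends on the graph and on the parity of $N$. We find its smallest value and all the networks that attain it, and we compute it for several other networks. The four islands of Ref. [16] extend to $2^{N-1}$ types of synchronization in a chain of any length. All estimates are proved for the untruncated amplitude equations and then carried over to the van der Pol system.

## II. The phase model

Let the oscillators occupy the nodes of a connected simple graph with $N\ge2$ nodes. We write $k\sim j$ for neighbors, $d_j$ for the degree of node $j$, $L$ for the graph Laplacian, and $n=N-1$. Consider the system

$$
\ddot x_j-(\lambda-x_j^2)\dot x_j+(1+\lambda\Delta_j)x_j+\lambda\varepsilon\sum_{k\sim j}(x_j-x_k)=0,\qquad \Delta_1=0 . \tag{1}
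$$

The detunings and the coupling are normalized by the excitation parameter $\lambda$, as in Ref. [16]. For small $\lambda$, the substitution $x_j=2\sqrt\lambda\,\mathrm{Re}(z_je^{it})$ and averaging give, in the slow time $\lambda t/2$, the Landau–Stuart equations

$$
\dot z_j=(1-|z_j|^2)z_j+i\omega_jz_j-i\varepsilon\sum_{k\sim j}z_k,\qquad \omega_j=\Delta_j+\varepsilon d_j . \tag{2}
$$

A *locked state* is a nonzero solution $z=we^{i\Omega t}$. It is *stable* if its linearization $\mathcal L$ in the rotating frame has a simple zero eigenvalue, due to the common phase shift, and all other eigenvalues have negative real parts. Let $S_\varepsilon\subset\mathbb R^n$ be the set of $(\Delta_2,\dots,\Delta_N)$ for which a stable locked state exists, and let $V(\varepsilon)$ be its volume.

Throughout, $\varepsilon>0$ is sufficiently small and the positive constants $c,C$ depend only on the graph. The sign $\asymp$ means equality up to such constants.

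With $z_j=r_je^{i\psi_j}$, $s_{jk}=\sin(\psi_k-\psi_j)$ and $c_{jk}=\cos(\psi_k-\psi_j)$, Eqs. (2) become

$$
\dot r_j=r_j-r_j^3+\varepsilon\sum_{k\sim j}r_ks_{jk},\qquad
\dot\psi_j=\omega_j-\varepsilon\sum_{k\sim j}\frac{r_k}{r_j}c_{jk}. \tag{3}
$$

*Amplitudes.* In a locked state $r_j|1-r_j^2|\le\varepsilon d_j\max_kr_k$. Applied to the largest amplitude, this shows that all $r_j$ are bounded. Hence each $r_j$ is either $O(\varepsilon)$ or $1+O(\varepsilon)$.

Suppose that some amplitude is small. The $j$th diagonal $2\times2$ block of $\mathcal L$ has a symmetric part with eigenvalues $1-r_j^2$ and $1-3r_j^2$, and the other blocks are $O(\varepsilon)$. Take the quadratic form $\sum_j\pm|\delta z_j|^2$, with the plus sign at the nodes of small amplitude. It increases along the flow of $\mathcal L-\frac12I$, whatever the frequencies are. A solution on which the form starts positive cannot decay, so $\mathcal L$ has an eigenvalue with real part at least $1/2$. The same argument covers $w=0$. Thus only states with all $r_j$ near 1 can be stable.

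*Phases.* From now on, phases, phase perturbations and frequencies are taken modulo a common shift, so $\psi$ ranges over an $n$-dimensional torus. The amplitude equations do not contain $\omega$. By the implicit function theorem their stationary solution near 1 is unique and analytic:

$$
R_j(\psi,\varepsilon)=1+\tfrac{\varepsilon}{2}u_j+O(\varepsilon^2),\qquad u_j=\sum_{k\sim j}s_{jk}.
$$

Each $\psi$ is therefore a locked state for exactly one set of detunings, given by

$$
\omega=\varepsilon F(\psi,\varepsilon),\qquad
F_j=\sum_{k\sim j}\frac{R_k}{R_j}c_{jk}=\sum_{k\sim j}c_{jk}+\varepsilon\frac{\partial U}{\partial\psi_j}+O(\varepsilon^2),\qquad U=\frac14\sum_ju_j^2 . \tag{4}
$$

Here we used $\partial U/\partial\psi_j=\frac12\sum_{k\sim j}(u_k-u_j)c_{jk}$. Truncating $\dot\psi=\omega-\varepsilon F$ gives the known second-order phase model [10,11]. For a chain of three it is Eq. (7) of Ref. [16]. We keep the remainder.

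*Stability.* The linearization of (3) at this state has the form

$$
\delta\dot r=P\,\delta r+\varepsilon B\,\delta\psi,\qquad \delta\dot\psi=\varepsilon Y\delta r+\varepsilon H\,\delta\psi,\qquad P=-2I+O(\varepsilon).
$$

The subspace $\delta r=X\delta\psi$ is invariant if $PX+\varepsilon B=\varepsilon X(H+YX)$. This equation has an analytic solution $X=-\varepsilon P^{-1}B+O(\varepsilon^2)$. The spectrum then splits into that of $P-\varepsilon XY$, which lies near $-2$, and that of $\varepsilon\mathcal J$, where $\mathcal J=H+YX$. So the state is stable exactly when all eigenvalues of the $n\times n$ matrix $\mathcal J$ have negative real parts.

Differentiating (4) gives $-DF=H-\varepsilon YP^{-1}B=\mathcal J+O(\varepsilon^2)$. Consequently,

$$
\mathcal J=J+\varepsilon K+O(\varepsilon^2),\qquad (J\phi)_j=\sum_{k\sim j}s_{jk}(\phi_k-\phi_j),\qquad K=-D^2U . \tag{5}
$$

Let $(L_c\phi)_j=\sum_{k\sim j}c_{jk}(\phi_j-\phi_k)$. Since $Du=-L_c$,

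$$
K=-\tfrac12L_c^2\qquad\text{wherever all } u_j=0. \tag{6}
$$

Computing the determinant of the full linearization in two ways gives

$$
\det P\,\det(-DF)=\det(P-\varepsilon XY)\det\mathcal J .
$$

Thus $|\det DF|\asymp|\det\mathcal J|$, even where these determinants are small.

*Volume.* Let $\Sigma_\varepsilon$ be the set of stable $\psi$. As in Refs. [2,4], we regard $S_\varepsilon$ as the image of this set under the frequency map, here $\varepsilon F$ followed by a translation.

For fixed detunings, a stable state with $\mathrm{Im}\,w_1=0$ is a nondegenerate solution of $2N$ real cubic equations for $(w,\Omega)$. By Bézout's theorem there are at most $9^N$ such solutions. The change of variables formula then gives

$$
V(\varepsilon)\asymp\varepsilon^n\int_{\Sigma_\varepsilon}|\det\mathcal J|\,d\psi . \tag{7}
$$

The same estimate holds for the image of any open subset of $\Sigma_\varepsilon$.

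For $|\psi|\le c\varepsilon$, Eqs. (5) and (6) give $\mathcal J/\varepsilon=-\frac12L^2+O(c)+O(\varepsilon)$. The graph is connected, so for small $c$ this matrix is stable and its determinant is bounded away from zero. Hence

$$
V(\varepsilon)\ge c\,\varepsilon^{3n}. \tag{8}
$$

The set of pairs $(\varepsilon,\Delta)$ with $\Delta\in S_\varepsilon$ is semialgebraic, by the Routh–Hurwitz conditions and the Tarski–Seidenberg theorem. We use a theorem of Comte, Lion and Rolin [17]: the volume of the fibers of a globally subanalytic family, where finite, is a polynomial in globally subanalytic functions of the parameter and their logarithms. Near $\varepsilon=0$ such functions are convergent Puiseux series. Since $V>0$, it follows that

$$
V(\varepsilon)\sim V_0\,\varepsilon^{\kappa}|\ln\varepsilon|^{\ell},\qquad \varepsilon\to0, \tag{9}
$$

with $V_0>0$, a rational $\kappa$ and an integer $\ell\ge0$. We call $\kappa$ the *synchronization exponent* of the network.

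## III. The region of complete synchronization

Call a graph *branched* if it has a node of degree at least three. A connected graph that is not branched is a chain or a ring.

**Theorem 1.** *For every connected network,*

$$
2\lfloor N/2\rfloor\le\kappa\le3N-3 .
$$

*For chains and rings $\kappa=2\lfloor N/2\rfloor$ and $\ell=0$. For every branched network $\kappa\ge2\lfloor N/2\rfloor+\frac14$.*

**Theorem 2.**

*(a) In a chain, prescribe for each pair of neighbors whether it is in phase or in counter-phase, within any fixed angular tolerance. Each of these $2^{N-1}$ patterns is stable on a set of detunings of volume $\asymp\varepsilon^{2\lfloor N/2\rfloor}$.*

*(b) For a star with $N\ge4$ nodes, $V\asymp\varepsilon^{3N-7}$.*

*(c) The six connected networks of four oscillators have the following exponents.*

| Network | $\kappa$ |
|---|---|
| chain, ring | $4$ |
| ring with one diagonal | $9/2$ |
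| star, triangle with a pendant node, all-to-all | $5$ |

The inequality $\kappa\le3N-3$ is (8). We prove the other statements in turn.

### Parity and branching

Write $\det(\mu I-\mathcal J)=\mu^n+a_1\mu^{n-1}+\dots+a_n$ and $a_0=1$. On $\Sigma_\varepsilon$ this polynomial is a product of factors $\mu+p$ and $\mu^2+p\mu+q$ with positive $p,q$, and $a_1$ is the sum of the $p$'s. For odd $k$, every term of $a_k$ contains some $p$, and deleting it leaves a term of $a_{k-1}$. Hence

$$
a_k>0\ \text{ for all } k,\qquad a_k\le a_1a_{k-1}\ \text{ for odd } k . \tag{10}
$$

Since $\mathrm{tr}\,J=-\sum_ju_j=0$, we have $a_1=O(\varepsilon)$. So all odd coefficients are $O(\varepsilon)$ on $\Sigma_\varepsilon$. For even $N$ one of them is $a_n=|\det\mathcal J|$. For either parity, (7) yields

$$
V(\varepsilon)\le C\,\varepsilon^{2\lfloor N/2\rfloor}\,\mathrm{meas}\,\Sigma_\varepsilon . \tag{11}
$$

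This proves the lower bound on $\kappa$.

Now we compute $a_3$. Write $J=W-\mathrm{diag}(u)$, where the skew-symmetric matrix $W$ has entries $s_{jk}$ on the edges. Traces may be computed in $\mathbb R^N$, because $J$ annihilates the common shift. We find

$$
\mathrm{tr}\,J^3=\sum_j\Big(3u_j\sum_{k\sim j}s_{jk}^2-u_j^3\Big)=\sum_j\Big(2\sum_{k\sim j}s_{jk}^3-6e_3(s_{jk}:k\sim j)\Big).
$$

Here $e_k$ denotes the elementary symmetric polynomial, and the second step is Newton's identity. The cubes cancel in pairs on each edge. At $\varepsilon=0$ we have $a_3=-\frac13\mathrm{tr}\,J^3$, so

$$
a_3=2f(\psi)+O(\varepsilon),\qquad f=\sum_je_3(s_{jk}:k\sim j). \tag{12}
$$

Only nodes of degree at least three contribute to $f$. By (10), stability requires $|f|\le C\varepsilon$.

Let $v$ be such a node. As a function of $\psi_v$, $f$ is a combination of $1$, $e^{\pm i\psi_v}$ and $e^{\pm3i\psi_v}$. The coefficient of $e^{-3i\psi_v}$ is

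$$
\hat f=(2i)^{-3}e_3(e^{i\psi_k}:k\sim v).
$$

These five functions span the solutions of a fifth-order equation with constant coefficients. Thus at every point one of the derivatives of $f$ of order $0,\dots,4$ is comparable with the norm of its coefficient vector. The fifth derivative is bounded by a multiple of the same norm. So the circle splits into a bounded number of arcs, on each of which one of these derivatives has modulus at least $c|\hat f|$.

We apply van der Corput's sublevel estimate [18]: if $|g^{(k)}|\ge\beta$ on an interval, with $k\ge1$, then $|g|\le\eta$ on a subset of length at most $C_k(\eta/\beta)^{1/k}$. It follows that the $\psi_v$ with $|f|\le C\varepsilon$ have measure at most $C(\varepsilon/|\hat f|)^{1/4}$.

The function $|\hat f|^{-1/4}$ is integrable over the remaining phases. Indeed,

$$
\int_0^{2\pi}|\alpha e^{i\varphi}+\beta|^{-1/4}d\varphi\le C|\alpha|^{-1/4}.
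$$

Using this for three neighbors of $v$ in succession replaces $e_3$ by $e_2$, then by $e_1$, and then by 1. Hence $\mathrm{meas}\,\Sigma_\varepsilon\le C\varepsilon^{1/4}$, and (11) gives the assertion of Theorem 1 for branched networks.

The obstruction (12) used only the skew symmetry of $s_{jk}$. It therefore applies to any conservative model $\dot\psi_j=\omega_j+\sum_{k\sim j}\Gamma(\psi_k-\psi_j)$ with an even, analytic, nonconstant periodic function $\Gamma$, on putting $s_{jk}=\Gamma'(\psi_k-\psi_j)$. Moving only $\psi_v$ away from the in-phase state gives $f=\binom{d_v}{3}\Gamma'(-\psi_v)^3\not\equiv0$. So $f$ vanishes on a null set, whose image in frequency space is also null. A traceless matrix with $a_3\ne0$ has an eigenvalue with positive real part. Thus, on a branched network, *all locked states of such a model are exponentially unstable for almost all natural frequencies*.

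### Chains and rings

By (7) and (11), it suffices to find an open set of phases, independent of $\varepsilon$, with two properties:

1. All eigenvalues of $\mathcal J$ have real parts at most $-c\varepsilon$.
2. All eigenvalues of $J$ stay away from zero, except for one when $N$ is even.

On such a set $|\det\mathcal J|\ge c$ for odd $N$, and $|\det\mathcal J|\ge c\varepsilon$ for even $N$.

Put $\theta_j=\psi_{j+1}-\psi_j$, $s_j=\sin\theta_j$ and $y_j=\phi_{j+1}-\phi_j$. In these variables

$$
(Jy)_j=s_{j+1}y_{j+1}-s_{j-1}y_{j-1}.
$$

For a chain $s_0=s_N=0$. For a ring the indices are cyclic and $\sum y_j=0$. The flow of $J$ conserves $Q=\sum s_jy_j^2$, so the spectrum of $J$ is imaginary wherever all $s_j>0$.

A simple eigenvalue $\mu_0$ of $J$ continues to an eigenvalue $\mu_0+\varepsilon\mu_1+O(\varepsilon^2)$ of $\mathcal J$. We call $\mathrm{Re}\,\mu_1$ its *rate*. It depends continuously on $\psi$.

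*Chain.* Fix signs $\sigma_1,\dots,\sigma_n$. Take $\theta_j=\delta$ if $\sigma_j=1$ and $\theta_j=\pi-\delta$ if $\sigma_j=-1$, with small $\delta>0$. Then $J$ is skew-symmetric. Its eigenvalues $2i\sin\delta\cos(\pi l/N)$, $l=1,\dots,n$, are simple, and only the one with $l=N/2$ vanishes. The eigenvectors are $y_j=i^jh_j$ with $h_j=\sin(\pi lj/N)$, and the rates are $\mathrm{Re}\,(y^*Ky)/|y|^2$.

By (6), $K\to-\frac12(\Lambda D_\sigma)^2$ as $\delta\to0$. Here $D_\sigma=\mathrm{diag}(\sigma)$, and $\Lambda$ is tridiagonal with entries $-1,2,-1$. Because of the factors $i^j$, entries adjacent to the diagonal do not contribute to the real part. With $\sigma_0=\sigma_N=0$,

$$
\begin{aligned}
\mathrm{Re}\,y^*(\Lambda D_\sigma)^2y
&=\sum_{j=1}^n[4+\sigma_j(\sigma_{j-1}+\sigma_{j+1})]h_j^2-\sum_{j=1}^{n-2}\sigma_{j+1}(\sigma_j+\sigma_{j+2})h_jh_{j+2}\\
&\ge2\sum_{j=1}^nh_j^2-\sum_{j=1}^{n-2}(h_j^2+h_{j+2}^2)\ \ge\ h_1^2>0 .
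\end{aligned}
$$

All rates are therefore negative for a small fixed $\delta$, and they remain negative in a neighborhood. This proves Theorem 2(a) and the chain case of Theorem 1.

*Ring with $N\ne4$.* Take the rotating wave $\theta_j=2\pi/N$. The eigenvalues of $J$ are $2i\sin(2\pi/N)\sin(2\pi l/N)$, $l=1,\dots,n$, and again only the one with $l=N/2$ vanishes. Here $u=0$, so $K=-\frac12\cos^2(2\pi/N)L^2$. This operator is negative definite with respect to $Q$.

The definiteness persists in a neighborhood, where $J$ still conserves the positive form $Q$. Along the flow of $\mathcal J$ we get $\dot Q\le-c\varepsilon Q$, which gives property 1.

*Ring with $N=4$.* The cosine above vanishes, so we need another point. Set

$$
\theta_{1,3}=\alpha\pm\beta,\qquad\theta_{2,4}=\pi-\alpha\pm\gamma .
$$

The coordinates $\alpha,\beta,\gamma$ are orthonormal in $\psi$. In them, $J$ is the Jacobian of the field $(0,\ 2\sin\alpha\sin\gamma,\ -2\sin\alpha\sin\beta)$, and

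$$
U=\sin^2\alpha\,(\cos\beta-\cos\gamma)^2+\cos^2\alpha\,(\sin^2\beta+\sin^2\gamma).
$$

Take $\alpha=\pi/4$ and $\beta=\gamma=\delta$, with small $\delta>0$. All $s_j$ are positive, and the eigenvalues are $0$ and $\pm i\sqrt2\cos\delta$.

The left and right null vectors are $(1,0,0)$ and $(1,-\tan\delta,-\tan\delta)$. Also $U_{\alpha\alpha}=0$ and $U_{\alpha\beta}=U_{\alpha\gamma}=-\sin2\delta$. So the zero eigenvalue has rate $-4\sin^2\delta$. The three rates sum to $\mathrm{tr}\,K$, which tends to $-2$ as $\delta\to0$. Hence the two equal rates of the complex pair are negative too. Theorem 1 is proved.

### The star

Let $\theta_1,\dots,\theta_n$ be the phases of the peripheral oscillators relative to the central one, and $s_i=\sin\theta_i$. Let $E$ be the $n\times n$ matrix of ones. In these coordinates $L=I+E$, so

$$
J=M\,\mathrm{diag}(s),\qquad M=I-E,\qquad K|_{\theta=0}=-\tfrac12[I+(n+2)E].
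$$

*Upper bound.* Order the nodes so that $|s_1|\ge\dots\ge|s_n|$. We claim that $|s_3|\le C\varepsilon$ on $\Sigma_\varepsilon$.

If not, there is a sequence of stable states with $\varepsilon\to0$ and $\varepsilon/\rho\to0$, where $\rho=|s_3|$. Pass to a subsequence along which the signs of the $s_i$ are fixed, $t_i=\lim\rho/s_i$ is finite for $i\le m$, and $s_i=o(\rho)$ for $i>m$. Then $m\ge3$ and $|t_3|=1$. Put

$$
\Pi_k=|s_1\cdots s_m|\,\rho^{k-m},
$$

which is comparable with $|s_1s_2|\rho^{k-2}$ along the sequence.

Every principal minor of $M$ of order $k$ equals $1-k$, and the $i$th column of $\mathcal J$ is $s_i$ times that of $M$, plus $O(\varepsilon)$. Expand the principal minors of $\mathcal J$ by columns. For $2\le k\le m$, every term containing an $O(\varepsilon)$ column or an index $i>m$ is $o(\Pi_k)$. Therefore

$$
a_k/\Pi_k\to\pm(-1)^k(k-1)\,e_{m-k}(t_1,\dots,t_m),
$$

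with one sign for all $k$.

For odd $k\ge3$, (10) gives $a_k=O(\varepsilon\Pi_{k-1})=o(\Pi_k)$, so $e_{m-k}(t)=0$. Since $e_0=1$, the number $m$ must be even, and thus $m\ge4$. Taking $k=m-1$ gives $e_1(t)=0$. Then $e_2(t)=-\frac12\sum t_i^2<0$. So $a_m$ and $a_{m-2}$ eventually have opposite signs, contrary to (10). This proves the claim.

It follows that $\mathrm{meas}\,\Sigma_\varepsilon\le C\varepsilon^{n-2}$. On this set $|\det\mathcal J|\le C\prod_i(|s_i|+\varepsilon)\le C\varepsilon^{n-2}$. By (7), $V\le C\varepsilon^{3n-4}$.

*Lower bound.* Take $(\theta_1,\theta_2)$ near $(\delta,-\delta)$, and $\theta_i=\varepsilon\tau_i$ for $i\ge3$. Then $\mathcal J=J_0+\varepsilon A+O(\varepsilon^2)$, where

$$
J_0=M\,\mathrm{diag}(s_1,s_2,0,\dots,0),\qquad A=K(\theta_1,\theta_2,0,\dots,0)+M\,\mathrm{diag}(0,0,\tau_3,\dots,\tau_n).
$$

The matrix $J_0$ has eigenvalues $\pm i\sqrt{-s_1s_2}$ and a semisimple zero eigenvalue of multiplicity $n-2$. Split the indices into $\{1,2\}$ and the rest. Up to $o(\varepsilon)$, the small eigenvalues of $\mathcal J$ are $\varepsilon$ times those of $A_{22}-M_{21}M_{11}^{-1}A_{12}$.

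Choose $\tau_i=-(n+2)/2$ and let $\delta\to0$. Then

$$
A_{12}\to0,\qquad A_{22}\to-\tfrac{n+3}{2}I,\qquad \mathrm{tr}\,A\to-\tfrac{n(n+3)}2 .
$$

So the rates of the small eigenvalues tend to $-(n+3)/2$. By the trace, so do those of the complex pair.

For a small fixed $\delta$, stability thus holds on a fixed open set of $(\theta_1,\theta_2,\tau)$. This set has measure $\asymp\varepsilon^{n-2}$ in the phases, and $|\det\mathcal J|\asymp\varepsilon^{n-2}$ on it. Hence $V\asymp\varepsilon^{3n-4}=\varepsilon^{3N-7}$, which is Theorem 2(b).

### Four oscillators

Three graphs remain. Substitution in (12) and the product formulas for sines give the following.

- For the triangle with a pendant node, $f=\sin\theta_1\sin\theta_2\sin\theta_3$. The phases are measured from the node of degree three, and $\theta_3$ belongs to the pendant node.
- For all-to-all coupling,
$$f=-\sin(\psi_1+\psi_2-\psi_3-\psi_4)\sin(\psi_1+\psi_3-\psi_2-\psi_4)\sin(\psi_1+\psi_4-\psi_2-\psi_3).$$
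- For the ring with a diagonal joining nodes 1 and 2,
$$f=\sin^2(\psi_2-\psi_1)\,\sin(\psi_3+\psi_4-\psi_1-\psi_2).$$

In each case the arguments of the sines are independent linear forms. The set $|f|\le C\varepsilon$ therefore has measure $O(\varepsilon\ln^2\varepsilon)$ in the first two cases and $O(\sqrt\varepsilon)$ in the third. By (11), $\kappa\ge5$ and $\kappa\ge9/2$ respectively.

For the converse, recall that a cubic is stable if $a_1>0$ and $0<a_3<a_1a_2$. Take a point where $u=0$ and where neither all $s_{jk}$ nor all $c_{jk}$ vanish on the edges. There, by (6),

$$
a_1=\tfrac\varepsilon2\,\mathrm{tr}\,L_c^2+O(\varepsilon^2),\qquad a_2=\sum_{\text{edges}}s_{jk}^2+O(\varepsilon).
$$

So in a neighborhood all states with $0<a_3<h\varepsilon$ are stable, for some fixed $h>0$. We use the point $\theta=(2\pi/3,-2\pi/3,0)$ for the first graph, and $\psi^*=(0,\pi,\pi/4,5\pi/4)$ for the other two.

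In the first two cases $f$ takes both signs arbitrarily near the chosen point. There is then a fixed tube of parallel segments along which $a_3$ passes from negative values to values above $h\varepsilon$, with bounded derivative. Hence $h\varepsilon/2<a_3<h\varepsilon$ on a set of measure at least $c\varepsilon$. By (7), $V\ge c\varepsilon^5$.

In the third case put $\psi_2-\psi_1=\pi+\sqrt\varepsilon\,\tau$ modulo $2\pi$, with $\tau$ bounded. Near $\pm\psi^*$ we have

$$
a_3/\varepsilon=b\pm2\tau^2+o(1),\qquad b=-\mathrm{tr}\,[\mathrm{adj}(J)K],
$$

where the error is small when the neighborhood and $\varepsilon$ are small. The constant $b$ is the same at both points, because $J$ is odd in $\psi$, while $K$ and $\mathrm{adj}(J)$ are even.

Choose the plus sign if $b\le0$ and the minus sign otherwise. Then $b\pm2\tau^2$ stays in a compact subinterval of $(0,h)$ on an interval of $\tau$. This gives a stable set of measure $\asymp\sqrt\varepsilon$ on which $a_3\asymp\varepsilon$. Thus $V\asymp\varepsilon^{9/2}$, and Theorem 2 is proved.

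### Three oscillators

For the chain of Ref. [16] we can also find the shape of the region. Put $\xi=1+(\Delta_2-\Delta_3)/\varepsilon$ and $\eta=1+\Delta_2/\varepsilon$. Equation (4) reads

$$
\xi=\cos\theta_1+O(\varepsilon),\qquad\eta=\cos\theta_2+O(\varepsilon).
$$

At a fixed point outside the square $|\xi|,|\eta|\le1$ there are no solutions for small $\varepsilon$. At a fixed interior point there are four. Since $\det J=s_1s_2$, two are saddles and two have a complex pair of eigenvalues. From $U=\frac12(s_1^2+s_2^2-s_1s_2)$, both of the latter have $\mathrm{tr}\,K=-g$, where

$$
g(\xi,\eta)=4\xi^2+4\eta^2+\xi\eta-4+2\sqrt{(1-\xi^2)(1-\eta^2)} . \tag{13}
$$

For small $\varepsilon$ there are thus exactly two stable states where $g>0$, and none where $g<0$. The limiting Andronov–Hopf curve is $g=0$, and $V\sim\varepsilon^2\,\mathrm{area}\{g>0\}$.

The four islands of Ref. [16] lie at the corners of the square. On the diagonals $|\xi|=|\eta|=t$ we have $g\ge5t^2-2$. On the smaller square $\max(|\xi|,|\eta|)=\sqrt{15}/4$ we have, with $t=\min(|\xi|,|\eta|)$,

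$$
g\ge\tfrac14-t+\tfrac72t^2>0 .
$$

On the other hand, $g(0,0)=-2$. In the weak-coupling limit the four islands therefore join into one bistable band, which encircles a hole with no stable locked state.

## IV. Dynamics of the original system

Let us return to (1) and put $\zeta_j=(x_j-i\dot x_j)/(2\sqrt\lambda)$. By a *synchronous cycle* we mean a periodic orbit with period $T\in(\pi,3\pi)$, with all $|\zeta_j|<2$, and with all nontrivial multipliers strictly inside the unit circle.

**Theorem 3.** *Fix a small $\varepsilon>0$. For almost every $\Delta$, and for all sufficiently small $\lambda$ depending on $\Delta$, system (1) has a synchronous cycle if and only if $\Delta\in S_\varepsilon$. In any bounded box containing $S_\varepsilon$, the volume of the detunings with a synchronous cycle tends to $V(\varepsilon)$ as $\lambda\to0$.*

To prove this, write (1) as

$$
\dot\zeta_j=i\zeta_j+i\lambda\big[(1-4(\mathrm{Re}\,\zeta_j)^2)\,\mathrm{Im}\,\zeta_j+\Delta_j\mathrm{Re}\,\zeta_j+\varepsilon(L\,\mathrm{Re}\,\zeta)_j\big].
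$$

Let $Z$ be the right-hand side of (2). By variation of constants, the flow over the time $T=2\pi-\pi\lambda\Omega$ is

$$
\zeta\mapsto\zeta+\pi\lambda\,[Z(\zeta)-i\Omega\zeta]+O(\lambda^2). \tag{14}
$$

The remainder is uniform, together with its derivatives, for bounded $\zeta$ and $\Omega$.

If $\Delta\in S_\varepsilon$, the stable locked state is a nondegenerate zero of the bracket under the condition $\mathrm{Im}\,\zeta_1=0$. The implicit function theorem gives a periodic orbit with monodromy matrix $I+\pi\lambda[\mathcal L+O(\lambda)]$. It is a synchronous cycle.

Conversely, suppose that synchronous cycles exist along a sequence $\lambda\to0$. Periodicity gives $|e^{iT}-1|\,|\zeta|\le C\lambda|\zeta|$, so $\Omega$ is bounded. By (14), a subsequence converges to a solution of $Z(w)=i\Omega w$ whose linearization has no eigenvalue with positive real part. By Sec. II all its amplitudes are near 1. If $\Delta\notin S_\varepsilon$, then $\mathcal J$ must have an eigenvalue on the imaginary axis.

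In that case the product $\prod_{i\le j}(\mu_i+\mu_j)$ over the eigenvalues of $\mathcal J$ vanishes. This product is analytic in $\psi$. It is nonzero at $\psi=0$, where the state is stable. Its zero set is therefore null, and so is the image of that set under (4). This proves the first statement, and the second follows by bounded convergence.

Theorems 1 and 2 thus describe the van der Pol network when $\lambda\to0$ is taken first and $\varepsilon\to0$ second. We make no claim for $\varepsilon\to0$ at fixed $\lambda$, where the corrections to (2) may compete with the second-order terms.

## V. Conclusion

With reactive coupling, the architecture of a network determines the order of magnitude of its synchronization region. The largest possible order is $\varepsilon^{N-1}$ for odd $N$ and $\varepsilon^N$ for even $N$, and only chains and rings reach it. A node with three neighbors creates a first-order instability, which the second-order terms can overcome only on a thin set of phases. In particular, adding a single link to a ring reduces the region by a power of $\varepsilon$. The star shows that the general bound $\kappa\le3N-3$ is sharp to within the additive constant 4. These facts may be useful in choosing the connections in arrays of ions or resonators.

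The results are asymptotic at fixed $N$, and two questions remain open. We have no formula for $\kappa$ on a general graph. Also, the least possible increase of $\kappa$ due to branching is located only between $1/4$, by Theorem 1, and $1/2$, by the ring with a diagonal.
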